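\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Decomposing Common Agency without Recombination}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{feng} shows that mutually optimal screening mechanisms form an equilibrium of a common agency game if they pass a compatibility test, utility-preserving recombination (UPR). This paper determines when the test can be omitted. With atomless types, it can be omitted for all payoffs of the principals exactly when the agent's optimal choices from each menu profile almost surely form a product set. For a generic agent utility that is continuously differentiable in the type, the optimal choice from every menu profile is almost surely unique, whatever the compact outcome spaces. The screening programs then characterize all pure-menu equilibria, even with direct externalities. Among twice continuously differentiable utilities, UPR is generically redundant if and only if no principal has more instruments than the type has dimensions. With one-dimensional types, this threshold holds at every higher order of smoothness. In general it does not: with three or more derivatives, UPR is needed on an open set of utilities with three principals, twelve instruments each, and twelve-dimensional types.
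\end{abstract}

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

When several principals contract with one privately informed agent, each of them faces a screening problem shaped by the others' offers. A natural way to look for an equilibrium is to solve these problems separately and combine the answers. \citet{feng} develops this method. His main result (Proposition 1 there) says that mutually optimal direct mechanisms yield a perfect Bayesian equilibrium (PBE) if they satisfy \textbf{utility-preserving recombination} (UPR). The hypothesis is there because each screening program resolves the agent's indifference in favor of its own principal, and the agent may be unable to favor all principals at once.

UPR is a condition on the solution. Feng gives two conditions on the agent's utility that guarantee it, and both are strong. Non-indifference forces all types in a connected type space to rank outcomes identically. Weak separability prevents the ranking of one principal's offers from depending on what the agent takes from the others. This paper asks for which utilities the result holds with UPR deleted.

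I first give an exact answer for atomless types: the agent's set of optimal choices must almost surely be a product set (Proposition \ref{p:exact}). If it is almost surely a singleton, the screening programs characterize every pure-menu PBE, including those with unused menu items and those of games with direct externalities (Proposition \ref{p:char}).

The main results say how large these classes of utilities are. Ties can be perturbed away at a given menu profile. The difficulty is that menus respond to the perturbation, so ties must be removed from an infinite-dimensional family of menus at once. Let $d$ be the dimension of the type and, when outcome spaces are cubes, let $m$ be the largest number of instruments held by one principal.

\begin{center}
\begin{tabular}{lll}
\hline
Agent's utility & Is UPR generically redundant? & Proposition\\
\hline
$C^1$ in the type (Feng's class) & if and only if types are atomless & \ref{p:C1}\\
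$C^2$ & if and only if $m\le d$ & \ref{p:C2}\\
$C^k$, $2\le k\le\infty$, with $d=1$ & if and only if $m=1$ & \ref{p:C2}\\
$C^k$, $3\le k\le\infty$ & $m\le d$ is necessary but not sufficient & \ref{p:C2}, \ref{p:C3}\\
\hline
\end{tabular}
\end{center}

The ``only if'' in the first row assumes that some principal has a continuous instrument. The other rows assume a positive type density. The $C^2$ threshold does not depend on the number of principals, so the total number of instruments may far exceed $d$.

\paragraph{Related literature.} The closest work is \citet{feng}, from which I take the model, the screening program and UPR. All my counterexamples exploit the conflict in his Example 1. \citet{peters} and \citet{ms02} justify the restriction to menus, and \citet{ms01} apply the revelation principle to a principal's best response. Weak separability is from \citet{attar}. \citet{pc} describe equilibria through mechanisms with richer reports, and \citet{mss} characterize all equilibrium allocations in a particular screening game. \citet{ho} observes that tie-breaking does not affect revenue in a unit-demand model of competing menus.

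The usual way to exclude ties is the twist condition, which asks that the type-gradient of utility determine the outcome (\citealp[Chapter 10]{villani}). It cannot hold when the total number of instruments exceeds $d$. \citet{mn} show that economies with single-valued excess demand are dense; there the menus are budget sets, a finite-dimensional family. \citet{mr} prove generic uniqueness of optimal transport plans for fixed marginals. Here one generic set of utilities must serve all menus.

Several techniques are borrowed. The counting behind Proposition \ref{p:C2} follows Kolmogorov's entropy proof of Vitushkin's theorem on superpositions (see \citealp{tikh}). I combine it with nets of normal vectors as in \citet{dudley}, the greedy codes of \citet{gilbert}, and an increment argument of the kind used in regularity lemmas. Proposition \ref{p:C3} uses a Cantor construction in the spirit of \citet{alberti} and \citet{balogh}, together with the coloring idea of \citet{behrend} as applied by \citet{cfl}. High-dimensional contact sets like the one it starts from appear in \citet{pass}.

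\medskip
Section \ref{s:setup} gives the model. Section \ref{s:main} treats general outcome spaces and Section \ref{s:smooth} smooth utilities. Section \ref{s:concl} states what remains open. All proofs are in the Appendix.

\section{Setup}\label{s:setup}

There are $n\ge2$ principals. Principal $i$ has a compact metric outcome space $O_i$, and $O=\prod_iO_i$. The agent's type lies in $T=[0,1]^d$ and has a Borel distribution $\mu$, which need not have full support. Her utility $V$ belongs to
\[
\mathcal V=\{V:O\times T\to\R:\ V\text{ and }\nabla_tV\text{ are continuous}\},
\]
a Banach space under $\|V\|_\infty+\|\nabla_tV\|_\infty$. Principal $i$ has a bounded Borel payoff $u_i(o_i,t)$. Section \ref{s:char} lets it depend on all of $o$. As in Feng's core model, there are no outside options.

A \emph{menu} is a nonempty compact set $M_i\subseteq O_i$. I identify a menu profile with the product $M=\prod_iM_i$ and write
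\[
W_M(t)=\max_{o\in M}V(o,t),\qquad A_M(t)=\argmax_{o\in M}V(o,t).
\]
The correspondence $A_M$ has a closed graph and so admits Borel selections. All selections and mechanisms below are Borel.

The principals post menus simultaneously, and the agent then chooses. Her strategy $\sigma_A$ assigns to each $M$ a Borel kernel from $T$ to $M$. It is \emph{optimal} if it is always concentrated on $A_M(t)$. The pair $(M,\sigma_A)$ is a \emph{PBE} if $\sigma_A$ is optimal and no principal gains in expectation by changing her menu. I then call $M$ a PBE menu profile.

Given rival menus $M_{-i}$, the indirect utility is $v_i(x,t\mid M_{-i})=\max_{y\in M_{-i}}V(x,y,t)$. Principal $i$'s screening program is
\begin{equation}\label{P}\tag{P-$M_{-i}$}
\begin{aligned}
\max_{\phi_i:T\to O_i}\ &\mathbb E_t[u_i(\phi_i(t),t)]\\
\text{s.t. }\ &v_i(\phi_i(t),t\mid M_{-i})\ge v_i(\phi_i(t'),t\mid M_{-i})\quad\forall t,t'.
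\end{aligned}
\end{equation}
The menu of $\phi_i$ is $\overline{\phi_i(T)}$.\footnote{Feng uses the range itself and assumes that maxima exist. Taking the closure ensures that they do and changes no indirect utility.} Two facts follow from the definitions. For any menu $M_i'$, the $i$th component of a selection from $A_{M_i'\times M_{-i}}$ is feasible in \eqref{P}. And, with $M_i=\overline{\phi_i(T)}$,
\begin{equation}\label{e:IC}
\phi_i\text{ is feasible in \eqref{P}}\iff\phi_i(t)\in\proj_iA_M(t)\text{ for all }t.
\end{equation}

\begin{definition}
A profile $\phi=(\phi_1,\dots,\phi_n)$ with menus $M_i=\overline{\phi_i(T)}$ is a \textbf{mutual solution} if each $\phi_i$ solves \eqref{P}.
\end{definition}

Feng's Proposition 1 states that the menus of a mutual solution form a PBE menu profile if
\begin{equation}\tag{UPR}
\text{for every $t$, some $o\in A_M(t)$ has $u_i(o_i,t)=u_i(\phi_i(t),t)$ for all $i$.}
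\end{equation}

\begin{definition}
UPR is \textbf{redundant} at $V$ if, for all payoffs $u_1,\dots,u_n$, the menus of every mutual solution form a PBE menu profile.
\end{definition}

A property is \emph{generic} if it holds on a dense $G_\delta$ subset of the space of utilities. A property that fails on a nonempty open set is therefore not generic.

\section{Decomposition without Recombination}\label{s:main}

\subsection{Constructing PBE}

\begin{definition}
$V$ is \textbf{rectangular} if, for every menu profile $M$, the set $A_M(t)$ equals $\prod_i\proj_iA_M(t)$ for $\mu$-almost every $t$. It is \textbf{decisive} if, for every $M$, the set $A_M(t)$ is a singleton for $\mu$-almost every $t$.
\end{definition}

The exceptional types may depend on $M$. Decisive utilities are rectangular, and so are those satisfying non-indifference or weak separability.

\begin{proposition}\label{p:exact}
If $V$ is rectangular, then UPR is redundant at $V$. If $\mu$ is atomless, the converse also holds.
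\end{proposition}

By \eqref{e:IC}, each principal's program checks only one projection of $A_M(t)$. Rectangularity makes these separate checks sufficient. Without it, there are payoffs under which the principals jointly want a profile that passes every check but that the agent will not choose. For example, take the delegation utility $V=-(t-o_1-o_2)^2$ with $O_1=O_2=[0,1]$ and uniform $t$. The set $A_O(t)$ is a downward-sloping segment, so UPR is not redundant.

\subsection{Characterization of PBE}\label{s:char}

In this subsection only, payoffs $u_i(o,t)$ may depend on the whole outcome profile. Fix any selection $y(x,t)\in\argmax_{y\in M_{-i}}V(x,y,t)$, and read the objective of \eqref{P} as
\[
\mathbb E_t\big[u_i\big(\phi_i(t),y(\phi_i(t),t),t\big)\big].
\]

\begin{proposition}\label{p:char}
Let $V$ be decisive, let $M$ be a menu profile, and let $a$ be any selection from $A_M$. The following are equivalent:
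\begin{enumerate}
\item[(i)] $M$ is a PBE menu profile;
\item[(ii)] $(M,\sigma_A)$ is a PBE for every optimal $\sigma_A$;
\item[(iii)] for each $i$, $a_i$ solves \eqref{P}.
\end{enumerate}
The menus of every mutual solution $\phi$ satisfy these conditions, and the equilibrium allocation is $\phi(t)$ almost surely.
\end{proposition}

If the chosen items $a_i(T)$ are dense in each $M_i$, then (iii) says that $a$ is a mutual solution. Otherwise the unused items, which Feng calls strategic shields, enter (iii) through the indirect utilities. Feng's converse (his Proposition 2) assumes non-indifference, and his treatment of direct externalities imposes independence or Luce-type axioms on $\sigma_A$. Decisiveness replaces all of these assumptions.

\subsection{Generic Utilities}

\begin{proposition}\label{p:C1}
\begin{enumerate}
\item If $\mu$ is atomless, then a generic $V\in\mathcal V$ is decisive. For such $V$, UPR is redundant and Proposition \ref{p:char} applies.
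\item If $\mu$ has an atom, $O_1$ contains an arc, and $O_2$ has at least two points, then UPR fails to be redundant on a nonempty open subset of $\mathcal V$.
\end{enumerate}
\end{proposition}

Part 1 needs no density and no bound on the dimension of outcomes. The generic set does not depend on the principals' payoffs.

The idea is to take two disjoint boxes $B,B'\subseteq O$ and add a function $g(t)$ to the utility on $B'$ only. A tie between the boxes then requires
\[
W_{M\cap B}(t)-W_{M\cap B'}(t)=g(t).
\]
It suffices to find a small $g$ that no difference of value functions matches on a sizable set of types. In $\mathcal V$, a fine sawtooth does this.

\begin{remark}
Part 1 also holds within the quasilinear class $V=U(x,t)-\sum_ip_i$, where $o_i=(x_i,p_i)\in X_i\times[0,\bar p]$ and genericity refers to $U$. Two optimal profiles with the same $x$ have the same prices, since the agent pays each principal the lowest price listed for $x_i$. The boxes and the perturbation in Lemma \ref{l:baire} can therefore be defined in terms of $x$ and $t$ alone.
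\end{remark}

\section{Smooth Utilities}\label{s:smooth}

A fine sawtooth has large second derivatives, so Proposition \ref{p:C1} does not settle the question for smoother utilities. In this section $O_i=[0,1]^{m_i}$ with $m_i\ge1$, $m=\max_im_i$, and $\mu$ has a positive density. Utilities range over $C^k=C^k(O\times T)$ with its usual topology.

\subsection{Types versus Instruments}

\begin{proposition}\label{p:C2}
Let $2\le k\le\infty$.
\begin{enumerate}
\item If $km\le2d$ or $m=1$, then a generic $V\in C^k$ is decisive.
\item If $m>d$, then UPR fails to be redundant on a nonempty open subset of $C^k$. One profile of smooth payoffs witnesses the failure on this whole set.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{c:threshold}
UPR is generically redundant in $C^2$ if and only if $m\le d$. When $d=1$, the same is true in $C^k$ for all $2\le k\le\infty$.
\end{corollary}

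A principal with $d+1$ instruments can match both the level and the type-gradient of the utility from a competing option. She can thus keep an open set of types indifferent. With fewer instruments, her menu carries too little information. Describing a menu to utility precision $\eps$ takes about $\eps^{-m/2}$ bits, whereas a $C^2$ function of the type carries about $\eps^{-d/2}$ bits. Because a menu profile is a product, more principals change only the constant in the first count. At $m=d$ the exponents agree, and the proof shows that the constant is small at most scales.

\subsection{Three or More Derivatives}

It is natural to conjecture that the threshold $m\le d$ holds for all $k\ge2$. This is false.

\begin{proposition}\label{p:C3}
Let $n\ge3$, let $d$ be a multiple of $3$, and suppose that $m_i>\frac89d+1$ for $i=1,2,3$. There is a nonempty open set $\mathcal U\subseteq C^2$ such that UPR is redundant at no $V\in\mathcal U\cap C^3$. Hence, for every $3\le k\le\infty$, redundancy fails on a nonempty open subset of $C^k$. This applies in particular when $m_1=m_2=m_3=d=12$.
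\end{proposition}

For these dimensions and $n=3$, a generic member of $\mathcal U$ is decisive, yet no $C^3$ member is even rectangular.

In the construction the type has three blocks, and principal $i$'s outcome tracks the two blocks other than the $i$th. Her remaining instruments carry a price and a code. On a Cantor set of types of positive measure, the code tells apart types that she could not otherwise distinguish. Combining items meant for types that separate at scale $h$ costs the agent an amount of order at least $h^{2\alpha}$, where $\alpha<3/2$. With three derivatives, the errors in the construction have order $h^3$ and cannot offset this cost.

\section{Conclusion}\label{s:concl}

With atomless types, rectangularity is the exact condition under which separately solved screening programs can always be assembled into an equilibrium. It is generic in $\mathcal V$, and it is generic in $C^2$ exactly when $m\le d$.

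The results have limits. Genericity is topological, so a given parametric utility must still be checked. As in \citet{feng}, the decomposition does not guarantee that a mutual solution exists. The converse in Proposition \ref{p:exact}, and hence Proposition \ref{p:C3}, uses discontinuous payoffs for the principals. Finally, I do not determine the exact threshold for $k\ge3$: the cases with $2\le m\le d$ and $km>2d$ that Proposition \ref{p:C3} does not cover remain open.

\appendix

\section{Proofs for Constructing and Characterizing PBE}

\begin{lemma}\label{l:conflict}
Let $\phi$ have menus $M$, with $\phi_i(t)\in\proj_iA_M(t)$ for all $i$ and $t$. Let $u_i=\chi_i(o_i)\rho(t)$, where $0\le\chi_i\le1$, $\rho\ge0$ and $\int\rho\,d\mu>0$. Suppose that whenever $\rho(t)>0$, we have $\chi_i(\phi_i(t))=1$ for all $i$, but no $o\in A_M(t)$ has $\chi_i(o_i)=1$ for all $i$. Then $\phi$ is a mutual solution and $M$ is not a PBE menu profile.
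\end{lemma}

\begin{proof}
Each $\phi_i$ is feasible by \eqref{e:IC} and attains the upper bound $\int\rho\,d\mu$. Each principal can secure this amount with a singleton menu on which $\chi_i=1$. At $M$, no optimal strategy gives it to all of them.
\end{proof}

Below, a \emph{box} is a product of closed balls with positive rational radii, centered in fixed countable dense subsets of the $O_i$. There are countably many boxes.

\subsection{Proof of Proposition \ref{p:exact}}

\begin{proof}
Let $V$ be rectangular and let $\phi$ be a mutual solution with menus $M$. By \eqref{e:IC}, $\phi(t)\in A_M(t)$ almost surely. At $M$, let the agent use a selection that equals $\phi$ almost surely. At every other menu profile, let her use any selection. Principal $i$ then earns the value of \eqref{P}. A deviation earns the objective at a feasible mechanism, so it is not profitable.

Conversely, let $\mu$ be atomless and let rectangularity fail at $M$. If the closed set $A_M(t)$ is not a product, some box $U=\prod_iU_i$ satisfies
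\begin{equation}\label{e:box}
U\cap A_M(t)=\emptyset,\qquad U_i\cap\proj_iA_M(t)\ne\emptyset\quad\text{for all }i.
\end{equation}
For each $U$ this defines a Borel set of types, so one $U$ satisfies \eqref{e:box} on a set $E$ of positive measure. For each $i$, choose a selection $a^i$ from $A_M$ on $E$ with $a^i_i(t)\in U_i$. By Lusin's theorem, shrink $E$ to a compact set of positive measure on which every $a^i$ is continuous. Then replace $E$ by the support of $\mu|_E$, which has no isolated points.

Choose disjoint countable dense subsets $D_1,\dots,D_n$ of $E$, and put $E_0=E\setminus\bigcup_jD_j$, so that $\mu(E_0)>0$. Define $\phi=a^j$ on $D_j$, and $\phi_i=a^i_i$ on $E_0$ for each $i$. Off $E$, let $\phi$ be any selection from $A_M$. Let $M'\subseteq M$ be the menus of $\phi$.

By density and continuity, $a^j(t)\in M'$ for all $j$ and all $t\in E$. Off $E$, we have $\phi(t)\in M'\cap A_M(t)$. Thus $A_{M'}(t)=A_M(t)\cap M'$ and $\phi_i(t)\in\proj_iA_{M'}(t)$ for all $t$. Lemma \ref{l:conflict} applies to $\phi$ and $M'$, with $\chi_i=\mathbf 1_{U_i}$ and $\rho=\mathbf 1_{E_0}$.
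\end{proof}

\subsection{Proof of Proposition \ref{p:char}}

\begin{proof}
Since $V$ is decisive, principal $i$'s expected payoff $\pi_i(M')$ at any menu profile $M'$ is the same under all optimal strategies. So (i) and (ii) are equivalent.

Let $M'=M_i'\times M_{-i}$, and suppose that $\phi_i(t)\in\proj_iA_{M'}(t)$ for all $t$. Then $(\phi_i(t),y(\phi_i(t),t))\in A_{M'}(t)$, so the objective at $\phi_i$ equals $\pi_i(M')$. Every menu $M_i'$ has such a feasible $\phi_i$, and by \eqref{e:IC} every feasible $\phi_i$ has such a menu. Hence the value of \eqref{P} is $\sup_{M_i'}\pi_i(M_i'\times M_{-i})$, while the objective at $a_i$ is $\pi_i(M)$. So (i) and (iii) are equivalent.

If $\phi$ is a mutual solution with menus $M$, then $\phi=a$ almost surely by \eqref{e:IC}, and (iii) follows.
\end{proof}

\section{Proofs for Generic Utilities}

\begin{lemma}\label{l:baire}
Let $\mathcal X$ be $\mathcal V$ or $C^k$. Suppose that for each $V$ in a dense subset of $\mathcal X$ and each $\delta>0$, every neighborhood of $0$ in $\mathcal X$ contains a smooth function $g$ of $t$ alone such that
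\begin{equation}\label{e:avoid}
\mu\{t:W_M(t)-W_{M'}(t)=g(t)\}<\delta\quad\text{for all menu profiles }M,M'.
\end{equation}
Then the decisive utilities form a dense $G_\delta$ subset of $\mathcal X$.
\end{lemma}

\begin{proof}
For disjoint boxes $B,B'$ and rational $\delta>0$, let $\mathcal F(B,B',\delta)$ be the set of $V$ for which some $M$ satisfies
\[
\mu\{t:A_M(t)\text{ meets both }B\text{ and }B'\}\ge\delta.
\]
The union of these countably many sets is the set of utilities that are not decisive. By Baire's theorem, it suffices to show that each is closed and has empty interior.

Let $V_j\to V$, where $V_j\in\mathcal F(B,B',\delta)$ has witnessing menus $M^j$ and type sets $E_j$. Pass to a subsequence along which $M^j\to M$ in the Hausdorff metric. Limits of maximizers are maximizers, so $A_M(t)$ meets $B$ and $B'$ for every $t\in\limsup_jE_j$. This set has measure at least $\delta$, which proves closedness.

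Next, take $\chi:O\to[0,1]$ equal to $0$ on $B$ and $1$ on $B'$, continuous in general and smooth when $\mathcal X=C^k$. Let $V$ and $g$ satisfy \eqref{e:avoid}. Under $V+\chi g$, a tie between $B$ and $B'$ requires $W_{M\cap B}-W_{M\cap B'}=g$, with values computed under $V$. Both intersections are menu profiles, so $V+\chi g\notin\mathcal F(B,B',\delta)$. Such utilities are dense.
\end{proof}

\begin{lemma}\label{l:saw}
Let $\mu$ be atomless and $c=1/(2d)$. For each $j\ge1$ there is a smooth $g_j:T\to\R$ with $|g_j|\le1/j$ and $|\nabla g_j|\le2$ such that every compact set on which $g_j$ is $c$-Lipschitz has measure at most $2/j$.
\end{lemma}

\begin{proof}
Call a compact set \emph{$l$-flat} if $|s_l-t_l|\le c|s-t|$ for all its points $s,t$. Let $Z_l$ have maximal measure among countable unions of $l$-flat sets. Then every $l$-flat set disjoint from $Z_l$ is null. A set that is $l$-flat for all $l$ has at most one point, because $dc^2<1$. So $\bigcap_lZ_l$ is countable, and hence null.

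We can therefore choose disjoint compact sets $K_l\subseteq T\setminus Z_l$ with total measure above $1-1/j$. Take smooth $\psi_l:T\to[0,1]$ with disjoint supports and $\psi_l=1$ on $K_l$.

Let $\sigma_l:\R\to\R$ be smooth, with $|\sigma_l'|\le1$, and affine with slope $\pm1$ on each of finitely many closed intervals whose union contains $t_l$ with probability above $1-1/(jd)$. Such functions exist with arbitrarily small supremum norm: take a fine sawtooth whose corners avoid the atoms of the law of $t_l$, and round off the corners. If these norms are small enough, $g_j(t)=\sum_l\psi_l(t)\sigma_l(t_l)$ satisfies the two stated bounds.

Suppose $g_j$ is $c$-Lipschitz on a compact set $E$, and let $I$ be one of the intervals for $\sigma_l$. The set $E\cap K_l\cap\{t_l\in I\}$ is $l$-flat and disjoint from $Z_l$, so it is null. Thus $\mu(E)\le2/j$.
\end{proof}

\subsection{Proof of Proposition \ref{p:C1}}

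\begin{proof}
\textbf{Part 1.} Fix $V\in\mathcal V$ and $\delta,\eta>0$. By Lemma \ref{l:baire}, it suffices to show that $g=\eta g_j$ satisfies \eqref{e:avoid} for some $j$. Suppose instead that for every $j$ there are menu profiles for which $E_j=\{W_{M^j}-W_{M'^j}=\eta g_j\}$ has measure at least $\delta$.

Put $\eps=c\eta/4$. Cover $O$ by compact sets $C_1,\dots,C_N$, with points $o^a\in C_a$, such that $|\nabla_tV(o,t)-\nabla_tV(o^a,t)|\le\eps$ on $C_a\times T$. For any $M$, on the closed set of types where $A_M(t)$ meets $C_a$,
\[
W_M(t)-V(o^a,t)=\max_{o\in M\cap C_a}\,[V(o,t)-V(o^a,t)],
\]
and the right side is $\eps$-Lipschitz. Along a subsequence, there are therefore fixed indices $a,b$ and compact sets $F_j\subseteq E_j$ with $\mu(F_j)\ge\delta/N^2$ on which $\eta g_j-f$ is $2\eps$-Lipschitz. Here $f=V(o^a,\cdot)-V(o^b,\cdot)$.

Pass to a further subsequence with $F_j\to F$ in the Hausdorff metric. Since $g_j\to0$ uniformly, $f$ is $2\eps$-Lipschitz on $F$. Hence $g_j$ is $c$-Lipschitz on $F_j\cap F$, and $\mu(F_j\cap F)\le2/j$. Also $\mu(F_j\setminus F)\to0$, because the sets $F_j$ lie in neighborhoods that shrink to the closed set $F$. This contradicts $\mu(F_j)\ge\delta/N^2$.

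\medskip\noindent\textbf{Part 2.} Principals $i\ge3$ use constant mechanisms, have $\chi_i\equiv1$, and are omitted from the notation. Let $t_0$ be an atom and $t_1\ne t_0$. Choose an arc $J\subseteq O_1$, a point $a'\in O_1\setminus J$, and distinct $b,b'\in O_2$. Consider the utilities $V$ such that:
\begin{itemize}
\item $V(\cdot,b',t_0)-V(a',b,t_0)$ takes both strict signs on $J$;
\item $V(a',b,t_0)$ exceeds $V(a',b',t_0)$ and $\max_{a\in J}V(a,b,t_0)$;
\item $(a',b')$ is the unique maximizer of $V(\cdot,t_1)$ on $(J\cup\{a'\})\times\{b,b'\}$.
\end{itemize}
This set is open. It is nonempty because any two continuous functions on $O$ can serve as $V(\cdot,t_0)$ and $V(\cdot,t_1)$.

For such a $V$, the intermediate value theorem gives $a\in J$ with $V(a,b',t_0)=V(a',b,t_0)$. For $M=\{a,a'\}\times\{b,b'\}$ we then have $A_M(t_0)=\{(a,b'),(a',b)\}$. Let $\phi(t_0)=(a,b)$, and let $\phi$ be a selection from $A_M$ elsewhere. Since $\phi(t_1)=(a',b')$, the menus of $\phi$ are $M$. Apply Lemma \ref{l:conflict} with $\chi_1=\mathbf 1_{\{a\}}$, $\chi_2=\mathbf 1_{\{b\}}$ and $\rho=\mathbf 1_{\{t_0\}}$.
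\end{proof}

\section{Proof of Proposition \ref{p:C2}}

Decisiveness depends only on the null sets of $\mu$. In proving part 1, I therefore take $\mu$ to be Lebesgue measure.

\subsection{Counting Value Functions}

Fix $V\in C^2$. Choose $K\ge1$ such that $|\nabla_oV|\le K$ and
\begin{equation}\label{e:taylor}
|V(o',t)-V(o,t)-\nabla_oV(o,t)\cdot(o'-o)|\le K|o'-o|^2.
\end{equation}
For each $M$, fix a selection $a$ from $A_M$ and put $p_i(t)=\nabla_{o_i}V(a(t),t)$. For $r$ a power of $1/2$, partition $O_i$ into cubes of side $r$, called $r$-cells, with boundaries assigned so that the partitions are nested. Let $f_{i,r}$ be the probability density that is constant on each $r$-cell and gives it the same mass as the law of $a_i(t)$.

Fix $\theta\in(0,1)$ and $\Lambda\ge1$. For powers $r<R$ of $1/2$, call $M$ \emph{$(R,r)$-regular} if, for every $i$,
\begin{equation}\label{e:regular}
\mu\{t:r<|p_i(t)|\le R\}\le\theta,\qquad\int_{\{f_{i,R}\le\Lambda\}}|f_{i,r}-f_{i,R}|\le\theta.
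\end{equation}

\begin{lemma}\label{l:regular}
For any $M$ and any scales $1=r_0>r_1>\cdots$, the number of $l$ for which $M$ is not $(r_{l-1},r_l)$-regular is at most $n\big(\theta^{-1}+16\theta^{-2}\log(1+\Lambda)\big)$.
\end{lemma}

\begin{proof}
Fix $i$. The events in the first condition are disjoint across $l$, so that condition fails at most $\theta^{-1}$ times.

For the second, let $\Phi(0)=\Phi'(0)=0$ and $\Phi''(x)=\mathbf 1_{[0,\Lambda]}(x)/(1+x)$. Then $0\le\int\Phi(f)\le\log(1+\Lambda)$ for every probability density $f$. Write $f=f_{i,r_{l-1}}$ and $\hat f=f_{i,r_l}$. On each $r_{l-1}$-cell, $f$ is constant and $\hat f-f$ has mean zero. Convexity and the Cauchy--Schwarz inequality give
\begin{align*}
\int[\Phi(\hat f)-\Phi(f)]&=\int[\Phi(\hat f)-\Phi(f)-\Phi'(f)(\hat f-f)]\ge\int_{\{f\le\Lambda\}}\frac{(f-\hat f)_+^2}{2(1+f)}\\
&\ge\frac14\Big(\int_{\{f\le\Lambda\}}(f-\hat f)_+\Big)^2=\frac1{16}\Big(\int_{\{f\le\Lambda\}}|f-\hat f|\Big)^2.
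\end{align*}
Summing over $l$ gives the bound.
\end{proof}

\begin{lemma}\label{l:classes}
There is $C=C(K,n,m)$ with the following property. Fix $\theta,\Lambda,R$ and let $r\to0$. The $(R,r)$-regular menu profiles can be divided into at most $\exp\{(n/\Lambda+o(1))r^{-m}\}$ classes so that, for $M,\tilde M$ in the same class,
\[
\mu\{|W_M-W_{\tilde M}|>Cr^2\}\le8n\theta.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: Normal vectors.} Let $\Gamma=K/R\ge1$. Let $N_i$ be the set of pairs $(x,u)$ with $x\in M_i$, $|u|=1$, and
\[
u\cdot(x'-x)\le\Gamma|x'-x|^2\quad\text{for all }x'\in M_i.
\]
If $|p_i(t)|>R$, then $(a_i(t),p_i(t)/|p_i(t)|)\in N_i$, by \eqref{e:taylor} and the optimality of $a(t)$.

Take $(x,u),(x',u')\in N_i$ and $s,s'\in[\frac1{8\Gamma},\frac1{4\Gamma}]$, and put $w=x+su$ and $w'=x'+s'u'$. Then
\[
(w-w')\cdot(x-x')\ge(1-(s+s')\Gamma)|x-x'|^2\ge\tfrac12|x-x'|^2.
\]
So $x$ is a Lipschitz function of $w$. Since $su=w-x$, so are $s$ and $u$, with constants depending only on $\Gamma$.

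Choose a maximal $(r/\Gamma)$-separated subset $N_i^*$ of $N_i$. Pair its points with $r$-spaced values of $s$. The resulting points $w$ lie in a bounded subset of $\R^{m_i}$ and are separated by a constant times $r$. Hence $N_i^*$ has $\OO(r^{1-m})$ points, uniformly in $M$.

\medskip\noindent\textbf{Step 2: The classes.} Put two profiles in the same class if, for every $i$, they agree on:
\begin{enumerate}
\item[(a)] the set $H_i=\{f_{i,R}>\Lambda\}$ and the values of $\lfloor f_{i,R}/\theta\rfloor$ off $H_i$;
\item[(b)] which $r$-cells inside $H_i$ meet $M_i$;
\item[(c)] which $r^2$-cells contain a point $x$ with $(x,u)\in N_i^*$ for some $u$.
\end{enumerate}
The number of possibilities for (a) does not depend on $r$. Since $H_i$ has volume at most $1/\Lambda$, there are at most $2^{r^{-m}/\Lambda}$ for (b). There are $\exp\OO(r^{1-m}\log(1/r))$ for (c). This gives the stated count.

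\medskip\noindent\textbf{Step 3: Comparison.} Let $M,\tilde M$ be regular profiles in one class, and mark the objects of $\tilde M$ with tildes. By (a) and \eqref{e:regular}, $\int_{O_i\setminus H_i}|f_{i,r}-\tilde f_{i,r}|\le3\theta$. An $r$-cell that meets $M_i$ but not $\tilde M_i$ lies outside $H_i$ by (b), and $\tilde f_{i,r}=0$ on it. So $a_i(t)$ lies in such a cell with probability at most $3\theta$.

Outside a set of types of measure $4n\theta$, the following therefore holds for every $i$: the $r$-cell of $a_i(t)$ meets $\tilde M_i$, and either $|p_i(t)|\le r$ or $|p_i(t)|>R$. Fix such a type and drop it from the notation. I claim that some $\tilde o_i\in\tilde M_i$ satisfies
\[
|\tilde o_i-a_i|\le2\sqrt m\,r,\qquad p_i\cdot(\tilde o_i-a_i)\ge-3K\sqrt m\,r^2.
\]
If $|p_i|\le r$, take any point of $\tilde M_i$ in the $r$-cell of $a_i$. Otherwise let $u=p_i/|p_i|$, and take $(x',u')\in N_i^*$ within $r/\Gamma$ of $(a_i,u)$. Then
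\[
u\cdot(x'-a_i)=(u-u')\cdot(x'-a_i)-u'\cdot(a_i-x')\ge-(1+\Gamma)r^2/\Gamma^2\ge-2r^2.
\]
By (c), $\tilde M_i$ has a point in the $r^2$-cell of $x'$, and this point proves the claim.

Now \eqref{e:taylor} gives $W_{\tilde M}(t)\ge V(\tilde o,t)\ge W_M(t)-Cr^2$. Exchanging $M$ and $\tilde M$ completes the proof.
\end{proof}

\subsection{Part 1 when \texorpdfstring{$km\le2d$}{km is at most 2d}}

\begin{proof}
Fix $V\in C^k$ and $\delta,\eta\in(0,1)$. I construct $g=g_1+\dots+g_L$ that satisfies \eqref{e:avoid} and $\|g\|_{C^k}\le\eta$, where the norm is the largest supremum norm of a partial derivative of order at most $k$. Lemma \ref{l:baire} then gives the result.

\medskip\noindent\textbf{Step 1: Many separated perturbations.} Put $\theta=\delta^2/(40n)$ and choose an integer $J$ with $J^\theta\ge2e$. Let $\beta$ be smooth, supported in $(0,1)^d$, and equal to $1$ on a set of measure at least $1-\theta$.

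For $1/h$ an integer, divide $T$ into $N=h^{-d}$ cubes with lower corners $t^1,\dots,t^N$. Any word in $\{1,\dots,J\}^N$ agrees in more than $\theta N$ places with at most $2^NJ^{(1-\theta)N}$ words. A greedy choice therefore gives a set $\Omega$ of at least $e^N$ words, any two of which agree in at most $\theta N$ places. For $\omega\in\Omega$, define
\[
g^\omega(t)=5\eps\sum_{j=1}^N\omega_j\,\beta\Big(\frac{t-t^j}h\Big),\qquad\eps=\frac{\eta h^k}{5LJ\|\beta\|_{C^k}}.
\]
Then $\|g^\omega\|_{C^k}\le\eta/L$, and for distinct $\omega,\omega'\in\Omega$,
\begin{equation}\label{e:code}
\mu\{|g^\omega-g^{\omega'}|<5\eps\}\le2\theta.
\end{equation}

\medskip\noindent\textbf{Step 2: Choice of $L$.} For small $h$, let $r$ be the largest power of $1/2$ with $Cr^2\le\eps$. Then $r^{-2}\le C_1Lh^{-k}$ for a constant $C_1\ge1$ that does not depend on $L$ or $h$. Since $km\le2d$,
\[
r^{-m}\le(C_1L)^{m/2}N.
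\]
Set $\Lambda=8n(C_1L)^{m/2}$. The bound in Lemma \ref{l:regular} is then $\OO(\log L)$, so we can fix $L$ larger than twice that bound. For fixed $R$ and $h\to0$, Lemma \ref{l:classes} gives at most $\exp\{(1/4+o(1))N\}$ ordered pairs of classes.

\medskip\noindent\textbf{Step 3: One scale at a time.} Put $r_0=1$, and suppose that $g_j,r_j,\eps_j$ have been chosen for $1\le j<l$. Take $h$ small, and let $r_l=r$ and $\eps_l=\eps$. We may assume that $r_l<r_{l-1}$ and that $\|g^\omega\|_\infty\le2^{-l}\eps_j$ for all $\omega$ and all $1\le j<l$. I claim that, for small enough $h$, some $g_l=g^\omega$ satisfies
\begin{equation}\label{e:scale}
\mu\{|W_M-W_{M'}-g_1-\dots-g_l|\le\eps_l\}<\delta\quad\text{for all $(r_{l-1},r_l)$-regular }M,M'.
\end{equation}

If not, each $\omega\in\Omega$ has a violating pair of profiles and a corresponding set $E_\omega$ of measure at least $\delta$. For small $h$, at least $2/\delta$ words have their pairs in the same pair of classes. Let $S$ be the sum of the indicators of their sets. Since $\int S\ge2$, we have $\int(S^2-S)\ge\frac12(\int S)^2$. So two of these words satisfy $\mu(E_\omega\cap E_{\omega'})\ge\delta^2/2$.

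By Lemma \ref{l:classes}, $|g^\omega-g^{\omega'}|\le4\eps$ on this intersection, outside a set of measure $16n\theta$. With \eqref{e:code}, this gives $\delta^2/2\le(16n+2)\theta$, contrary to the choice of $\theta$. The claim follows.

\medskip\noindent\textbf{Step 4: Conclusion.} Given any $M,M'$, the choice of $L$ provides an $l\le L$ at which both are regular. Since $\sum_{j>l}\|g_j\|_\infty\le\eps_l$, the set $\{W_M-W_{M'}=g\}$ is contained in the set in \eqref{e:scale}. This proves \eqref{e:avoid}.
\end{proof}

\subsection{Part 1 when \texorpdfstring{$m=1$}{m=1}}

\begin{proof}
Polynomials are dense in $C^k$ for $k\le\infty$. By Lemma \ref{l:baire}, it suffices to verify \eqref{e:avoid} for polynomial $V$ and $g(t)=\eta e^{t_1}$, where $\eta>0$. I use three standard facts \citep{bcr}. Projections of semialgebraic sets are semialgebraic. A real polynomial has finitely many critical values. A semialgebraic subset of $\R^{d+1}$ with empty interior lies in the zero set of a nonzero polynomial.

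Let $o\in A_M(t)$, and let $S$ be the set of $i$ with $\partial_{o_i}V(o,t)=0$. For $i\notin S$, optimality implies that $o_i$ is isolated in $M_i$ from at least one side. A subset of $\R$ has only countably many such points. So the graph of $W_M$ is covered by countably many sets of the form
\[
\{(t,V(x_S,o_{-S},t)):\ t\in\R^d,\ x_S\in\R^S,\ \nabla_{x_S}V(x_S,o_{-S},t)=0\},
\]
with $S$ and $o_{-S}$ fixed. Each is semialgebraic and has a finite fiber over every $t$. Taking fiberwise differences, the graph of $W_M-W_{M'}$ is also covered by countably many semialgebraic sets with finite fibers. Each of these lies in the zero set of a nonzero polynomial $P$.

Because $e^{t_1}$ is not an algebraic function, the analytic function $P(t,\eta e^{t_1})$ is not identically zero. Its zero set is null, and hence so is $\{W_M-W_{M'}=g\}$.
\end{proof}

\subsection{Part 2}

\begin{proof}
Say $m_1>d$. Principals $i\ge3$ again use constant mechanisms and have $\chi_i\equiv1$. Translate $T$ so that its center is $0$, and let $E=\{|t|\le1/4\}$. Choose an affine copy $D\subseteq O_1$ of $[-1,1]^{d+1}$, with coordinates $(x,p)\in\R^d\times\R$. Choose also $a'\in O_1\setminus D$ and distinct $b,b'\in O_2$. Take a smooth $V_0$ such that, for all $t$ and all $a=(x,p)\in D$,
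\[
V_0(a,b',t)=p-|x-t|^2,\qquad V_0(a',b,t)=0,\qquad V_0(a,b,t)=V_0(a',b',t)=-1.
\]

Let $V$ be $C^2$-close to $V_0$, and put $\Delta(a,t)=V(a,b',t)-V(a',b,t)$ for $a\in D$. The map $a\mapsto(\Delta,\nabla_t\Delta)(a,t)$ is $C^1$-close to the diffeomorphism $(x,p)\mapsto(p-|x-t|^2,2(x-t))$, uniformly in $t$. By the implicit function theorem, it has a zero $a(t)\in D$ that is continuous in $t\in E$. Also $\Delta$ is concave in $t$, so $\Delta(a(s),t)\le0$ for all $s\in E$ and $t\in T$.

Let $M=(a(E)\cup\{a'\})\times\{b,b'\}$. The profile $(a',b)$ is optimal for every type, and $(a(t),b')$ is optimal for $t\in E$. No profile in $D\times\{b\}$ is ever optimal. Let $\phi_1(t)=a(t)$ on $E$ and $\phi_1(t)=a'$ elsewhere. Let $\phi_2(t)=b'$ for $|t|\le1/8$ and $\phi_2(t)=b$ elsewhere. The menus of $\phi$ are $M$.

Apply Lemma \ref{l:conflict} with smooth functions such that $\chi_1=1$ on $D$, $\chi_1(a')=0$, $\chi_2(b)=1$, $\chi_2(b')=0$, and $\rho$ is supported in $\{1/8<|t|<1/4\}$. These do not depend on $V$.
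\end{proof}

\section{Proof of Proposition \ref{p:C3}}

Write $d=3c$ and $\zeta=\lfloor2c/3\rfloor+1$. The hypothesis gives $m_i\ge2c+\zeta+1$ for $i\le3$. Since $3\zeta>2c$, we can fix $\alpha\in(1,3/2)$ with $\alpha\zeta>c$.

Let $Y=(\R^c)^3\times\R^\zeta$, with points $y=(x_1,x_2,x_3,z)$. Let $L_i:Y\to\R^{2c+\zeta}$ delete the block $x_i$. The map $L=(L_1,L_2,L_3)$ is injective.

\subsection{A Cantor Set with a Code}

\textbf{The colors.} Choose an integer $\kappa$ with $c+2/\kappa<\alpha\zeta$. For a large integer $s$, put $b=s^\kappa$, and identify $\{1,\dots,b\}^c$ with $\{1,\dots,s\}^{c\kappa}$ by any bijection. A \emph{label} is a triple $\xi=(\xi_1,\xi_2,\xi_3)$ of such vectors. Its \emph{color} is
\[
\big(\xi_1+\xi_2+\xi_3,\ |\xi_2-\xi_3|^2\big),
\]
computed in $\mathbb Z^{c\kappa}$. The coloring has the following property:
\begin{equation}\label{e:behrend}
\text{if $(\xi_1',\xi_2,\xi_3)$, $(\xi_1,\xi_2',\xi_3)$ and $(\xi_1,\xi_2,\xi_3')$ share a color, they are equal.}
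\end{equation}
Indeed, equal sums give $\xi_i'=\xi_i+u$ with one $u$ for all $i$. With $w=\xi_2-\xi_3$, the second entry gives $|w|=|w+u|=|w-u|$, so $u=0$.

There are at most $3^{c\kappa}c\kappa\,b^{c+2/\kappa}$ colors, which is $o(b^{\alpha\zeta})$ as $s\to\infty$. Fix $s\ge2$ so large that the colors can be represented by points of the unit ball of $\R^\zeta$ at mutual distance at least $5b^{-\alpha}$. Let $z_\xi$ represent the color of $\xi$.

\medskip\noindent\textbf{The Cantor set.} Let $h_j=h_0b^{-j}$, with $h_0\le1$ to be chosen. Level $0$ is one cube of side $h_0$ in $\R^d$. To pass from level $j$ to level $j+1$, divide each cube into $b^d$ congruent cubes and shrink each about its center by the factor $1-(j+2)^{-2}$. These children are indexed by labels, where $\xi_l$ gives the position in block $l$.

Since $\prod_{j\ge0}(1-(j+2)^{-2})=1/2$, level-$j$ cubes have side in $[h_j/2,h_j]$, and the limit set $X$ has measure $(h_0/2)^d>0$. If two children of a level-$j$ cube differ in $\xi_l$, their projections on block $l$ are at distance at least
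\[
\gamma_j=\frac{h_{j+1}}{2(j+2)^2}.
\]
Because $\alpha>1$, we have $\sup_jh_j^\alpha/\gamma_j\to0$ as $h_0\to0$. Take $h_0$ small enough that this supremum is below $1$.

\medskip\noindent\textbf{The code.} Attach to each cube $Q$ the point $y_Q=(x_Q,z_Q)\in Y$. Here $x_Q$ is the center of $Q$, $z_Q=0$ at level $0$, and $z_{Q'}=z_Q+h_j^\alpha z_\xi$ when $Q'$ is the child with label $\xi$ of the level-$j$ cube $Q$. For $x\in X$, let $y(x)=(x,z(x))$ be the limit along the cubes containing $x$.

\begin{lemma}\label{l:sep}
Let $x^1,x^2,x^3\in X$ be not all equal, and let the smallest cube containing them have level $j$. Then, for every $y\in Y$,
\[
\max_i|L_i(y(x^i)-y)|\ge\tfrac12h_{j+1}^\alpha.
\]
\end{lemma}

\begin{proof}
Suppose the inequality fails, and consider the children containing the three points. The codes $z(x^i)$ are at mutual distance less than $h_{j+1}^\alpha$. Points in children of different colors have codes at distance at least
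\[
5h_{j+1}^\alpha-2\sum_{l>j}h_l^\alpha\ge h_{j+1}^\alpha.
\]
So the three children share a color. If $\{i,i',l\}=\{1,2,3\}$, then both $L_i$ and $L_{i'}$ retain block $l$. Thus $|x^i_l-x^{i'}_l|<h_{j+1}^\alpha<\gamma_j$, and the children containing $x^i$ and $x^{i'}$ have the same $\xi_l$. By \eqref{e:behrend} the three children coincide, contrary to the definition of $j$.
\end{proof}

\subsection{The Utilities and the Menus}

\begin{proof}[Proof of Proposition \ref{p:C3}]
By Proposition \ref{p:exact}, it suffices to find a smooth $V_0$ such that no $V\in C^3$ that is $C^2$-close to $V_0$ is rectangular.

\medskip\noindent\textbf{Step 1: The utilities.} Give principals $i\ge4$ singleton menus, and fix any surplus instruments of the first three. Write $o_i=(q_i,p_i)\in\R^{2c+\zeta}\times\R$, and translate the outcome spaces and $T$ so that their centers are $0$. For $q=(q_1,q_2,q_3)$, write its orthogonal projection on $LY$ as $L(x,z)$ and put $\ell(q)=x$.

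Let $B=B_1\times B_2\times B_3$ be a product of small closed cubes about $0$ on which $\ell(q)$ is interior to $T$. Choose outcomes $o_i'\notin B_i$. Take a smooth $V_0$ with $V_0(o',t)=0$,
\[
V_0(o,t)=p_1+p_2+p_3-\dist(q,LY)^2-|t-\ell(q)|^2\quad\text{for }o\in B,
\]
and $V_0=-1$ at all other profiles in $\prod_i(B_i\cup\{o_i'\})$.

Let $V\in C^3$ be $C^2$-close to $V_0$. For $o\in B$, the function $V(o,\cdot)-V(o',\cdot)$ is strongly concave, with an interior maximizer $\tau(o)$ and maximum $\Psi(o)$. By the implicit function theorem, $\tau$ is $C^2$ and is $C^1$-close to $\ell(q)$. Since $\nabla\Psi(o)=\nabla_oV(o,\tau(o))$, the function $\Psi$ is $C^3$ and is $C^2$-close to $\sum_ip_i-\dist(q,LY)^2$.

I will construct a continuous map $o:X\to B$ such that:
\begin{enumerate}
\item[(a)] $\Psi(o(x))=0$ for all $x\in X$;
\item[(b)] $\Psi(o_1(x^1),o_2(x^2),o_3(x^3))\le0$ for all $x^1,x^2,x^3\in X$;
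\item[(c)] $|\tau(o(x))-\tau(o(x'))|\ge\frac12|x-x'|$ for all $x,x'\in X$.
\end{enumerate}
This suffices. Let $M_i=o_i(X)\cup\{o_i'\}$. At $t=\tau(o(x))$, both $o(x)$ and $o'$ are optimal by (a) and (b), while $(o_1',o_2(x),o_3(x))$ is not. So $A_M(t)$ is not a product for any $t$ in the compact set $\tau(o(X))$. By (c), $X$ is a Lipschitz image of this set, which therefore has positive measure.

Below, ``close'' means as close as desired once $\|V-V_0\|_{C^2}$ is small. Constants in $\OO(\cdot)$ may depend on $\|V\|_{C^3}$ and $b$, but not on $j$ or $h_0$. The number $h_0$ is chosen last.

\medskip\noindent\textbf{Step 2: Local tariffs.} For $o=(q,p)\in B$ and symmetric matrices $S_i$, define
\[
\Pi_i^o(q_i+v_i)=p_i+\beta_i(o)\cdot v_i+\tfrac12v_i^\top S_iv_i,\qquad\beta_i=-\nabla_{q_i}\Psi/\Psi_{p_i},
\]
and $F^o(v)=\Psi\big((q_i+v_i,\Pi_i^o(q_i+v_i))_{i\le3}\big)$. Then $\nabla F^o(0)=0$, and the Hessian of $F^o$ at $0$ has the form
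\[
H(o)+\diag(\Sigma_1,\Sigma_2,\Sigma_3),\qquad\Sigma_i=\Psi_{p_i}(o)S_i.
\]
Here $H(o)$ does not depend on the $S_i$ and is Lipschitz in $o$. It is close to the Hessian $H_0$ of $-\dist(\cdot,LY)^2$.

Write $H+\diag(\Sigma_i)$ in blocks relative to $LY\oplus(LY)^\perp$. Near $(H,\Sigma)=(H_0,0)$, the second diagonal block is negative definite. Its Schur complement, viewed as a quadratic form on $Y$, vanishes at $(H_0,0)$. The derivative of this complement in $\Sigma$ at that point sends $\Sigma$ to the form
\[
y\mapsto\sum_i(L_iy)^\top\Sigma_iL_iy.
\]
This linear map is onto, because every quadratic monomial omits at least one of the blocks $x_1,x_2,x_3$. The implicit function theorem gives a smooth $\Sigma(H)$ near $H_0$, with $\Sigma(H_0)=0$, for which the Schur complement is zero. Use it to define the matrices $S_i=S_i(o)$, which are then Lipschitz in $o$.

The Hessian of $F^o$ at $0$ now has a kernel $I(o)$ of dimension $\dim Y$, close to $LY$. Its other eigenvalues are close to $-2$. If $\Psi(o)=0$, Taylor's theorem gives
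\begin{align}
F^o(v)&\le-\tfrac12\dist(v,I(o))^2+\OO(|v|^3),\label{e:F1}\\
F^o(v)&=\OO(|v|^3)\quad\text{and}\quad\nabla F^o(v)=\OO(|v|^2)\qquad\text{for }v\in I(o).\label{e:F2}
\end{align}

Since $L_i$ is onto, so is the map $v\mapsto v_i$ on $I(o)$. Its kernel $K_i(o)$ has dimension $c$ and is close to the image of block $x_i$ under $L$. Define a linear map $G(o):Y\to I(o)$ as $L$ followed by an orthogonal projection: on block $x_i$ project onto $K_i(o)$, and on block $z$ project onto $I(o)$. Then $G(o)$ is Lipschitz in $o$ and close to $L$, so it is an isomorphism onto $I(o)$. Its $i$th component vanishes on block $x_i$, so $G_i(o)=R_i(o)L_i$ with $R_i(o)$ close to the identity. Hence, for all $y^1,y^2,y^3\in Y$,
\begin{equation}\label{e:dist}
\dist\big((G_i(o)y^i)_{i\le3},I(o)\big)\ge\tfrac12\min_{y\in Y}\max_i|L_i(y^i-y)|.
\end{equation}

\medskip\noindent\textbf{Step 3: The outcomes.} I attach to each cube $Q$ a point $o_Q=(q_Q,p_Q)$ with $\Psi(o_Q)=0$, and abbreviate $\Pi_i^{o_Q}$ to $\Pi_i^Q$. At level $0$, take $q=0$ and $p_2=p_3=0$, and solve $\Psi=0$ for $p_1$. This point is close to the center of $B$. For a child $Q'$ of a level-$j$ cube $Q$, put
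\[
q_{Q'}=q_Q+G(o_Q)(y_{Q'}-y_Q).
\]
The increment lies in $I(o_Q)$ and has size $\OO(h_j)$. First set $p_{Q',i}=\Pi_i^Q(q_{Q',i})$ for each $i$. By \eqref{e:F2}, $\Psi$ is $\OO(h_j^3)$ at this point. Since $\Psi_{p_1}$ is close to $1$, we can then change $p_{Q',1}$ by $\OO(h_j^3)$ to make $\Psi(o_{Q'})=0$. Each step moves the outcome by $\OO(h_j)$, so all points stay well inside $B$ when $h_0$ is small.

Before the last correction, the chain rule gives $\nabla_{v_i}F^{o_Q}=\Psi_{p_i}(\nabla\Pi_i^Q-\beta_i)$. By \eqref{e:F2} and the Lipschitz continuity of $\beta_i$,
\[
\beta_i(o_{Q'})=\nabla\Pi_i^Q(q_{Q',i})+\OO(h_j^2).
\]
Also $S_i(o_{Q'})=S_i(o_Q)+\OO(h_j)$. At $q_{Q',i}$, the quadratics $\Pi_i^{Q'}$ and $\Pi_i^Q$ thus differ by $\OO(h_j^3)$ in value, $\OO(h_j^2)$ in gradient and $\OO(h_j)$ in Hessian. So they differ by $\OO(h_j^3)$ at all points within $\OO(h_j)$ of $q_{Q',i}$.

Let $o(x)=(q(x),p(x))$ be the limit of $o_Q$ along the cubes containing $x$. This map is continuous and satisfies (a). Moreover, $p_i(x)$ is the limit of $\Pi_i^Q(q_i(x))$ along those cubes. Summing the estimates over levels and using the Lipschitz continuity of $G$, we obtain, for $x$ in a level-$j$ cube $Q$,
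\begin{equation}\label{e:limit}
q(x)=q_Q+G(o_Q)(y(x)-y_Q)+\OO(h_j^2),\qquad p_i(x)=\Pi_i^Q(q_i(x))+\OO(h_j^3).
\end{equation}

\medskip\noindent\textbf{Step 4: Verification.} If $x^1=x^2=x^3$, then (b) follows from (a). Otherwise let $Q$, of level $j$, be the smallest cube containing the three points. Put $v=(q_i(x^i)-q_{Q,i})_{i\le3}$, so that $|v|=\OO(h_j)$. By \eqref{e:limit}, \eqref{e:dist} and Lemma \ref{l:sep},
\[
\dist(v,I(o_Q))\ge\tfrac14h_{j+1}^\alpha-\OO(h_j^2)\ge\tfrac18h_{j+1}^\alpha
\]
when $h_0$ is small. Then \eqref{e:limit} and \eqref{e:F1} give
\[
\Psi(o_1(x^1),o_2(x^2),o_3(x^3))=F^{o_Q}(v)+\OO(h_j^3)\le-\tfrac1{128}b^{-2\alpha}h_j^{2\alpha}+\OO(h_j^3).
\]
Since $2\alpha<3$, this is negative for all $j$ when $h_0$ is small. This proves (b).

For (c), let $Q$, of level $j$, be the smallest cube containing $x\ne x'$. Then $|x-x'|\ge\gamma_j$. By \eqref{e:limit}, and because each $\beta_i$ is close to $0$,
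\[
q(x)-q(x')=G(o_Q)(x-x',0)+\OO(h_j^\alpha),\qquad|p(x)-p(x')|\le|q(x)-q(x')|+\OO(h_j^2).
\]
As $h_0\to0$, the error terms are uniformly negligible relative to $\gamma_j$. The map $G(o_Q)$ is close to $L$, and $\ell(L(u,0))=u$ for all $u\in\R^d$. Finally, $o\mapsto\tau(o)-\ell(q)$ has a Lipschitz constant close to $0$ on the convex set $B$. So $\tau(o(x))-\tau(o(x'))$ differs from $x-x'$ by at most $\frac12|x-x'|$, which proves (c).
\end{proof}

\end{document}
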